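\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Correspondence functors and reflexive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the finiteness theorems of Bouc and Th\'evenaz for representations of the category of finite sets and correspondences. Over a field, such a functor is finitely generated exactly when its dimensions grow at most exponentially, and it then has finite length. Over a noetherian ring, finite generation passes to subfunctors. The proofs consist of two triangularity arguments with reflexive relations and require no knowledge of the simple functors. They also show that the known bound for the generation of subfunctors holds over every commutative ring.
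\end{abstract}

\maketitle


\section{Introduction}

\noindent
Representations of the category of finite sets and correspondences are called correspondence functors. Their theory was developed by Bouc and Th\'evenaz, who proved in~\cite{BT2} that they have strong finiteness properties. The purpose of this paper is to derive those properties directly from the rule for composing correspondences.

The main result of~\cite{BT2} has three parts, and we prove all of them. Let $M$ be a correspondence functor over a commutative ring~$k$. When $k$ is a field, $M$ is finitely generated if and only if $\dim M(X)$ is bounded by an exponential function of~$|X|$ (Theorem~\ref{exponential}). When these conditions hold, $M$ has finite length (Corollary~\ref{length}). When $k$ is noetherian and $M$ is finitely generated, so is each subfunctor of~$M$ (Corollary~\ref{noetherian}). Behind the last two statements lies a quantitative one: if $M$ is generated on a set of size~$n$, then its subfunctors are generated on a set of size~$2^n$. This is shown in~\cite{BT2} for noetherian~$k$, and we obtain it for every~$k$ (Theorem~\ref{subfunctors}).

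In~\cite{BT2}, all three parts depend on a lower bound for the dimensions of a simple functor. That bound requires the parametrization of simple functors and the action of relations on the fundamental modules, hence the structure theory of the algebra of essential relations from~\cite{BT1}. The noetherian case is then reduced to the case of a field by localization, Nakayama's lemma, and the Artin--Rees lemma. Gitlin~\cite{Gi} gave an independent proof of the finite length property over infinite fields, based on a criterion of Wiltshire-Gordon~\cite{WG}. His paper treats neither the growth criterion nor noetherian coefficients.

Our proof rests on two lemmas. Lemma~\ref{lower} gives the lower bound for an arbitrary functor. It keeps the triangularity idea of~\cite{BT2}, but the choice of one maximal reflexive relation takes the place of the whole classification. Lemma~\ref{product} starts from Gitlin's idea and replaces his generic linear combination by an explicit product defined over~$\mathbb Z$, so that one argument covers all coefficient rings. Remarks~\ref{credit-BT} and~\ref{credit-Gi} say precisely what has been borrowed. No result of the cited papers is used in the proofs.


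\section{Correspondence functors}

\noindent
We begin by fixing notation, which follows~\cite{BT2}. The letters $E,F,X,Y,Z$ always stand for finite sets, and $k$ is a commutative ring.

\begin{definition}
A \emph{correspondence} from $X$ to $Y$ is a subset $U\subseteq Y\times X$, and $\CC(Y,X)$ is the set of all of them. The \emph{rows} of $U$ are the sets
$$U_y=\{x\in X\mid (y,x)\in U\},\qquad y\in Y.$$
The product of $S\in\CC(Z,Y)$ and $U\in\CC(Y,X)$ is the correspondence $SU\in\CC(Z,X)$ with rows
$$(SU)_z=\bigcup_{y\in S_z}U_y .$$
This defines a category $\CC$, in which the identity of $X$ is the diagonal $\Delta_X$. An element of $\CC(X,X)$ is a \emph{relation} on~$X$, and it is \emph{reflexive} if it contains~$\Delta_X$.
\end{definition}

\begin{definition}
A \emph{correspondence functor} over $k$ is a functor $M$ from $\CC$ to $k$-modules. We write $Um$ for $M(U)(m)$, and we extend this action linearly to the free $k$-module $k\CC(Y,X)$ with basis $\CC(Y,X)$.
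\end{definition}

Two facts about correspondences will be needed.

\begin{lemma}\label{basic}
Let $U\in\CC(X,E)$.
\begin{enumerate}
\item If $P$ is a reflexive relation on $X$, then $U\subseteq PU$.
\item If $U$ has at most $|F|$ distinct rows, then $U$ factors through~$F$, that is, $U=AB$ for some $A\in\CC(X,F)$ and $B\in\CC(F,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $x\in P_x$, we have $U_x\subseteq (PU)_x$.

(b) Choose $B\in\CC(F,E)$ having every row of $U$ among its rows, and then a map $f:X\to F$ with $U_x=B_{f(x)}$. Put $A_x=\{f(x)\}$.
\end{proof}


\section{Finite generation}

\noindent
This section collects the formal properties of generation. They can also be found in Sections~6 and~7 of~\cite{BT2}.

\begin{definition}
A correspondence functor $M$ is \emph{finitely generated} if there are finitely many elements $m_i\in M(E_i)$ such that $M(X)=\sum_i k\CC(X,E_i)m_i$ for all~$X$. It is \emph{generated by $M(E)$} if $M(X)=k\CC(X,E)M(E)$ for all~$X$.
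\end{definition}

\begin{lemma}\label{fg}
Let $M$ be a correspondence functor.
\begin{enumerate}
\item If $|X|\leq|F|$, then $M(X)=k\CC(X,F)M(F)$.
\item $M$ is finitely generated if and only if, for some $E$, it is generated by $M(E)$ and the $k$-module $M(E)$ is finitely generated.
\item If $M$ is generated by $M(E)$ and $M(E)$ is spanned by $s$ elements, then $M(X)$ is spanned by $s\,2^{|E||X|}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{basic}(b), the identity $\Delta_X$ factors through~$F$.

(b) Let the elements $m_i\in M(E_i)$ form a finite generating set, and take $E$ at least as large as every~$E_i$. By~(a), each $m_i$ lies in $k\CC(E_i,E)M(E)$, so $M$ is generated by $M(E)$. Moreover $M(E)$ is spanned by the finitely many elements $Um_i$ with $U\in\CC(E,E_i)$. For the converse, a finite spanning set of $M(E)$ generates~$M$.

(c) Apply the $2^{|E||X|}$ elements of $\CC(X,E)$ to the $s$ given elements.
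\end{proof}


\section{Exponential behavior}

\noindent
Here $k$ is a field. We show that a functor which needs a generator on the set~$E$ must grow at least like $|E|^{|X|}$.

\begin{notation}
For a correspondence functor $M$, put
$$\overline M(E)=M(E)\Big/\sum_{|Y|<|E|}k\CC(E,Y)M(Y),$$
and write $\overline m$ for the class of $m\in M(E)$. The relations on $E$ act on $\overline M(E)$, and those which factor through a smaller set act by zero.
\end{notation}

\begin{lemma}\label{lower}
If $E$ is nonempty and $\overline M(E)\neq0$, then
$$\dim M(X)\geq |E|^{|X|-|E|}\qquad\text{for every finite set } X\supseteq E.$$
\end{lemma}

\begin{proof}
Among the reflexive relations on $E$ which do not annihilate $\overline M(E)$, let $R$ be maximal under inclusion. It exists because $\Delta_E$ is such a relation. Choose $m\in M(E)$ with $R\overline m\neq0$. The rows of $R$ are pairwise distinct, for otherwise $R$ would factor through a smaller set by Lemma~\ref{basic}(b).

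Let $\Phi$ be the set of the $|E|^{|X|-|E|}$ maps $X\to E$ which are the identity on~$E$. For $\varphi\in\Phi$, define $\Lambda_\varphi\in\CC(X,E)$ and $G_\varphi\in\CC(E,X)$ by their rows:
$$(\Lambda_\varphi)_x=R_{\varphi(x)},\qquad (G_\varphi)_e=\varphi^{-1}(e).$$
The $\Lambda_\varphi$ are pairwise distinct, since the rows of $R$ are. For $\varphi,\psi\in\Phi$, we have
$$(G_\psi\Lambda_\varphi)_e=\bigcup_{x\in\psi^{-1}(e)}R_{\varphi(x)},$$
and the term $x=e$ of this union is $R_e$. Hence $G_\psi\Lambda_\varphi\supseteq R$. Equality holds if and only if $R_{\varphi(x)}\subseteq R_{\psi(x)}$ for all $x\in X$, that is, if and only if $\Lambda_\varphi\subseteq\Lambda_\psi$. A relation strictly containing $R$ is reflexive, so it annihilates $\overline M(E)$ by maximality of~$R$. Therefore
$$(G_\psi\Lambda_\varphi)\,\overline m=
\begin{cases}
R\overline m&\text{if }\Lambda_\varphi\subseteq\Lambda_\psi,\\
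0&\text{otherwise.}
\end{cases}$$

Suppose that $\sum_{\varphi\in\Phi}c_\varphi\Lambda_\varphi m=0$ in $M(X)$, with scalars $c_\varphi$ not all zero. Among the $\psi$ with $c_\psi\neq0$, choose one for which $\Lambda_\psi$ is minimal. Applying $G_\psi$ and passing to $\overline M(E)$ gives $c_\psi R\overline m=0$, a contradiction. So the elements $\Lambda_\varphi m$, for $\varphi\in\Phi$, are linearly independent.
\end{proof}

The growth criterion, Theorem~8.7 of~\cite{BT2}, follows at once.

\begin{theorem}\label{exponential}
For a correspondence functor $M$ over a field, the following two conditions are equivalent.
\begin{enumerate}
\item $M$ is finitely generated.
\item For some positive real numbers $a,b,r$, we have $\dim M(X)\leq a\,b^{|X|}$ whenever $|X|\geq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). This follows from parts (b) and (c) of Lemma~\ref{fg}.

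(b) $\Rightarrow$ (a). If $|E|>b$, then $|E|^{n-|E|}>a\,b^n$ for large~$n$, so $\overline M(E)=0$ by Lemma~\ref{lower}. Fix $F$ with $|F|\geq\max(b,r)$. We show by induction on $|X|$ that $M(X)=k\CC(X,F)M(F)$. For $|X|\leq|F|$, this is Lemma~\ref{fg}(a). For $|X|>|F|$, we have $\overline M(X)=0$, so the induction hypothesis gives
$$M(X)=\sum_{|Y|<|X|}k\CC(X,Y)M(Y)\subseteq k\CC(X,F)M(F).$$
Thus $M$ is generated by $M(F)$, which is finite-dimensional since $|F|\geq r$. By Lemma~\ref{fg}(b), $M$ is finitely generated.
\end{proof}

\begin{remark}\label{credit-BT}
Lemma~\ref{lower} applies to a simple functor $S$ and a smallest set $E$ with $S(E)\neq0$, provided $E$ is nonempty. It then gives the lower bound $c\,|E|^{|X|}$ of Theorem~8.2 in~\cite{BT2}, with $c=|E|^{-|E|}$. The correspondences $\Lambda_\varphi$, and the plan of proving independence by a triangular system, come from the proof of that theorem. There $R$ is an order supplied by the classification of simple functors, $\varphi$ runs over surjections modulo automorphisms of~$R$, and the system is computed by means of~\cite{BT1}. In our proof, $\varphi$ and $\psi$ fix $E$ pointwise. This forces $G_\psi\Lambda_\varphi$ to contain~$R$, so that no permutations appear and the maximality of $R$ determines the system. The exact dimensions of simple functors, which lie much deeper, are computed in~\cite{BT3}.
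\end{remark}


\section{Finite length and the noetherian case}

\noindent
We return to an arbitrary commutative ring~$k$. This section is independent of the previous one.

\begin{lemma}\label{product}
Suppose that $|F|\geq2^{|E|}$. For every $X$, there is an element $\varepsilon$ of $k\CC(X,F)\,k\CC(F,X)$ such that $\varepsilon U=U$ for all $U\in\CC(X,E)$.
\end{lemma}

\begin{proof}
List the elements $U^{(1)},\dots,U^{(n)}$ of $\CC(X,E)$ in order of nondecreasing cardinality. Let $V_i$ be the span of $U^{(i)},\dots,U^{(n)}$, so that $V_1=k\CC(X,E)$ and $V_{n+1}=0$. Consider the equivalence relation
$$P_i=\{(x,y)\in X\times X\mid U^{(i)}_x=U^{(i)}_y\},$$
which satisfies $P_iU^{(i)}=U^{(i)}$. Its rows are its equivalence classes, of which there are at most $2^{|E|}$. Hence $P_i$ factors through $F$ by Lemma~\ref{basic}(b).

By Lemma~\ref{basic}(a), $P_iU^{(j)}$ contains $U^{(j)}$, so it either equals $U^{(j)}$ or comes later in the list. Writing $1$ for $\Delta_X$, we see that $1-P_i$ preserves $V_{i+1}$ and annihilates $U^{(i)}$. In other words, it maps $V_i$ into $V_{i+1}$. Therefore the product
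$$(1-P_n)\cdots(1-P_2)(1-P_1)$$
annihilates $k\CC(X,E)$. On expanding, this product takes the form $1-\varepsilon$, where $\varepsilon$ is a signed sum of nonempty products of the~$P_i$. Each of these factors through~$F$.
\end{proof}

\begin{theorem}\label{subfunctors}
Let $M$ be a correspondence functor over a commutative ring, generated by $M(E)$. If $|F|\geq2^{|E|}$, then every subfunctor $N$ of $M$ is generated by $N(F)$.
\end{theorem}

\begin{proof}
Given $X$, take $\varepsilon$ as in Lemma~\ref{product}. It acts as the identity on $M(X)=k\CC(X,E)M(E)$, hence on $N(X)$. So
$$N(X)=\varepsilon N(X)\subseteq k\CC(X,F)\,k\CC(F,X)N(X)\subseteq k\CC(X,F)N(F),$$
and the reverse inclusion holds because $N$ is a subfunctor.
\end{proof}

We deduce the two remaining parts of the main result, which are Theorem~9.2 and Corollary~11.5(c) of~\cite{BT2}.

\begin{corollary}\label{length}
Over a field, or more generally over an artinian ring, every finitely generated correspondence functor $M$ has finite length.
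\end{corollary}

\begin{proof}
By Lemma~\ref{fg}, $M$ is generated by some $M(E)$ and all its evaluations are finitely generated $k$-modules. Let $|F|=2^{|E|}$. By Theorem~\ref{subfunctors}, a subfunctor $N$ is determined by $N(F)$. So the length of any strict chain of subfunctors is at most the length of the $k$-module $M(F)$, which is finite.
\end{proof}

\begin{corollary}\label{noetherian}
Over a noetherian ring, every subfunctor $N$ of a finitely generated correspondence functor $M$ is finitely generated.
\end{corollary}

\begin{proof}
With $F$ chosen as in the previous proof, $N$ is generated by $N(F)$. This is a submodule of the finitely generated $k$-module $M(F)$, so it is finitely generated, and Lemma~\ref{fg}(b) applies.
\end{proof}

\begin{remark}\label{credit-Gi}
In the terminology of Wiltshire-Gordon~\cite{WG}, Lemma~\ref{product} says that $n\mapsto\{2^n\}$ is a homological modulus for $\CC$ over every commutative ring. The passage from there to Theorem~\ref{subfunctors} is an instance of his Corollary~1.11. Gitlin found this modulus over infinite fields (see Section~3 of~\cite{Gi}). The idea of attaching to each $U$ a reflexive relation which fixes $U$, factors through $F$, and acts triangularly is due to him. He uses the preorder given by inclusion of rows and chooses a linear combination of these preorders with no zero on the diagonal, which is where the field has to be infinite. The identity is then recovered by the Cayley--Hamilton theorem (Proposition~2.1 of~\cite{WG}). The product of the $1-P_i$ replaces both steps.
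\end{remark}


\begin{thebibliography}{BT3}

\bibitem[BT1]{BT1} S.~Bouc, J.~Th\'evenaz.
The algebra of essential relations on a finite set,
\emph{J. reine angew. Math.} 712 (2016), 225--250.

\bibitem[BT2]{BT2} S.~Bouc, J.~Th\'evenaz.
Correspondence functors and finiteness conditions,
\emph{J. Algebra} 495 (2018), 150--198. Results are numbered as in arXiv:1902.05447.

\bibitem[BT3]{BT3} S.~Bouc, J.~Th\'evenaz.
The algebra of Boolean matrices, correspondence functors, and simplicity,
arXiv:1902.05422.

\bibitem[Gi]{Gi} A.~Gitlin.
New examples of dimension zero categories,
arXiv:1709.06971.

\bibitem[WG]{WG} J.~D.~Wiltshire-Gordon.
Categories of dimension zero,
arXiv:1508.04107.

\end{thebibliography}

\end{document}
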